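\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnn}{\mathbb{R}^{2n}}
\newcommand{\sph}{\mathbb{S}^{2n-1}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Sharp Strichartz estimates]{Sharp and endpoint Strichartz estimates for the metaplectic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cauli, Nicola and Tabacco proved that the orbits of the metaplectic representation of $G=Mp(n,\R)$ belong to $L^q(G;M^r)$, where $M^r$ is a modulation space, if $4n/q+1/r\leq 1/2$. We show that the exact range is $2n/q+1/r<1/2$, together with the trivial pair $(\infty,2)$, and we prove a weak-type estimate on the whole critical line. These estimates hold even when the window in the modulation norm is only square integrable. In particular every matrix coefficient of the metaplectic representation lies in $L^{4n,\infty}(G)$. When $r$ is an even integer dividing $q$ we also find the best constant and show that the extremizers are exactly the Gaussians. The main tool is an endpoint convolution inequality of Kunze--Stein type on the symplectic group, proved by induction on the rank through symplectic reduction.
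\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Solutions of the free Schr\"odinger equation spread out as time passes. The Strichartz estimates
\[
\|e^{it\Delta}\psi\|_{L^q(\R;L^r(\rn))}\lesssim\|\psi\|_{L^2}
\]
measure this effect for data which are merely square integrable; see \cite{Tao}. The operators $e^{it\Delta}$ form a one-parameter subgroup of the metaplectic group $G=Mp(n,\R)$, a group of unitary operators $\hS$ on $L^2(\rn)$ which covers $Sp(n,\R)$ twice. Cauli, Nicola and Tabacco \cite{CNT} asked what becomes of these estimates when time ranges over the whole of $G$, endowed with its Haar measure.

In that setting the Lebesgue spaces have to give way to modulation spaces. For $z=(x,\xi)\in\rnn$ let
\[
\hT(z)\varphi(y)=e^{i\xi\cdot(y-x/2)}\varphi(y-x),\qquad V_\varphi\psi(z)=\langle\psi,\hT(z)\varphi\rangle,
\]
and put $\|\psi\|_{M^r}=\|V_g\psi\|_{L^r(\rnn)}$, where $g(y)=\pi^{-n/4}e^{-|y|^2/2}$. We write $S\in Sp(n,\R)$ for the projection of $\hS$, and
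\[
\Lambda(S)=\lambda_1(S)\cdots\lambda_n(S)
\]
for the product of its $n$ largest singular values. Starting from the dispersive bound $\|\hS\psi\|_{M^\infty}\lesssim\Lambda(S)^{-1/2}\|\psi\|_{M^1}$, the authors of \cite{CNT} obtained the Strichartz estimates
\begin{equation}\label{oldstr}
\|\hS\psi\|_{L^q(G;M^r)}\lesssim\|\psi\|_{L^2}\quad\text{for}\quad\frac{4n}{q}+\frac1r\leq\frac12,
\end{equation}
and the weak-type estimate
\begin{equation}\label{oldcoeff}
\|\langle\hS\psi,\varphi\rangle\|_{L^{4n,\infty}(G)}\lesssim\|\psi\|_{M^1}\|\varphi\|_{M^1}.
\end{equation}

Our first result implies both. It replaces $4n$ by $2n$ in \eqref{oldstr} and $M^1$ by $L^2$ in \eqref{oldcoeff}, and it allows any window in $L^2$.

\begin{theorem}[Endpoint estimate]\label{thm1}
Let $2<r\leq\infty$ and define $q$ by
\[
\frac{2n}{q}+\frac1r=\frac12.
\]
Then, for all $\varphi,\psi\in L^2(\rn)$,
\begin{equation}\label{endpoint}
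\|V_\varphi(\hS\psi)\|_{L^{q,\infty}(G;L^r(\rnn))}\lesssim\|\varphi\|_{L^2}\|\psi\|_{L^2}.
\end{equation}
If $L^{q,\infty}$ is replaced by a Lorentz space $L^{q,p}$ with $p<\infty$, the left-hand side is infinite for every pair of nonzero functions $\varphi,\psi$.
\end{theorem}

For $\varphi=g$ and $r=\infty$ this reads $\|\hS\psi\|_{L^{4n,\infty}(G;M^\infty)}\lesssim\|\psi\|_{L^2}$, whereas \eqref{oldstr} requires $q\geq8n$. Evaluating $V_\varphi(\hS\psi)$ at $z=0$ we get the following consequence.

\begin{corollary}[Weak-type estimate for all matrix coefficients]\label{cor2}
For all $\varphi,\psi\in L^2(\rn)$,
\[
\|\langle\hS\psi,\varphi\rangle\|_{L^{4n,\infty}(G)}\lesssim\|\varphi\|_{L^2}\|\psi\|_{L^2}.
\]
\end{corollary}

The exponent $4n$ goes back to Howe \cite{Howe}: coefficients of Schwartz vectors are in $L^{4n+\epsilon}$, and need not be in $L^{4n}$. Integrability with an $\epsilon$-loss passes from a dense set of vectors to all vectors, by the Kunze--Stein phenomenon \cite{Cowling78} and the work of Cowling \cite{Cowling79} and Samei and Wiersma \cite{SW}; see also \cite{Liang}. Sharp decay for arbitrary vectors is also known after taking a quadratic mean over a maximal compact subgroup, by Bruno, Cowling, Nicola and Tabacco \cite{BCNT} and Cowling \cite{Cowling23}. In real rank one the Kunze--Stein phenomenon has Lorentz space versions, due to Cowling \cite{Cowling97} and Ionescu \cite{Ionescu}, and the first of these could replace our convolution inequality when $n=1$. It is false for $n\geq2$ (see Section \ref{sec4}). To our knowledge, \eqref{oldcoeff} was the best estimate available at the critical exponent in higher rank.

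We can now describe all the admissible pairs.

\begin{theorem}[Strichartz estimates]\label{thm3}
For $1\leq q,r\leq\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $\|V_\varphi(\hS\psi)\|_{L^q(G;L^r)}\lesssim\|\varphi\|_{L^2}\|\psi\|_{L^2}$ for all $\varphi,\psi\in L^2(\rn)$;
\item[(ii)] $\|\hS\psi\|_{L^q(G;M^r)}\lesssim\|\psi\|_{L^2}$ for all $\psi\in L^2(\rn)$;
\item[(iii)] $\|V_\varphi(\hS\psi)\|_{L^q(G;L^r)}<\infty$ for some nonzero $\varphi,\psi\in L^2(\rn)$;
\item[(iv)] $\dfrac{2n}{q}+\dfrac1r<\dfrac12$, or $(q,r)=(\infty,2)$.
\end{itemize}
\end{theorem}

Figure \ref{fig} compares this range with \eqref{oldstr}. The loss in \cite{CNT} comes from Young's inequality, which does not exploit semisimplicity. That the Kunze--Stein phenomenon widens the range of Strichartz estimates is familiar from hyperbolic spaces \cite{AP,IS}; the difficulty here lies in the critical line.

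\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.9]
\fill[gray!20] (0,0)--(4,0)--(0,3)--cycle;
\draw[fill=gray!70] (0,0)--(2,0)--(0,3)--cycle;
\draw[-stealth,thick] (0,0)--(5,0) node[right]{$1/q$};
\draw[-stealth,thick] (0,0)--(0,3.7) node[right]{$1/r$};
\draw[dashed,thick] (0,3) node[left]{$\frac12$}--(4,0) node[below]{$\frac1{4n}$};
\node[below] at (2,0) {$\frac1{8n}$};
\draw[<-] (2.1,1.55)--(3,2.3) node[right]{weak type};
\end{tikzpicture}
\caption{The range \eqref{oldstr} (dark) and the pairs added by Theorem \ref{thm3} (light)}\label{fig}
\end{figure}

For an infinite family of admissible pairs, in every dimension, we also obtain the best constant. By a \emph{Gaussian} we mean a function $e^{Q}\in L^2(\rn)$, where $Q$ is a complex polynomial of degree two.

\begin{theorem}[Best constants and extremizers]\label{thm4}
Let $r$ be an even integer and let $q$ be a positive integer multiple of $r$ such that $N:=q(\frac12-\frac1r)>2n$. Then
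\begin{equation}\label{best}
\|V_\varphi(\hS\psi)\|_{L^q(G;L^r)}^q\leq\frac{\kappa_n\,(4\pi/r)^{nq/r}}{\prod_{1\leq i\leq j\leq n}(N-i-j)}\,\|\varphi\|_{L^2}^q\|\psi\|_{L^2}^q,
\end{equation}
where $\kappa_n$ is the constant in \eqref{degree}, which depends only on $n$ and the normalization of the Haar measure. For nonzero $\varphi,\psi$, equality holds if and only if both are Gaussians.
\end{theorem}

The choice $\varphi=g$ gives the best constant in Theorem \ref{thm3}(ii) for these pairs. Theorem \ref{thm4} is a counterpart on $G$ of Lieb's inequality for the ambiguity function \cite{Lieb}. The use of tensor powers for even exponents follows Hundertmark and Zharnitsky \cite{HZ} and Carneiro \cite{Carneiro}, for the Schr\"odinger equation, and van Haastrecht and Zhang \cite{vHZ}, for the holomorphic discrete series.

Theorem \ref{thm1} rests on the inequality
\begin{equation}\label{multi}
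\int_{E_1}\!\!\cdots\!\int_{E_m}\Lambda(S_1\cdots S_m)^{-s}\,dS_m\cdots dS_1\leq C^m\prod_{j=1}^m|E_j|^{1-\frac{s}{2n}},
\end{equation}
valid for $0<s<1$ and compact sets $E_j\subset Sp(n,\R)$, with $C=C(n,s)$ independent of $m$. To prove it we let the group act isometrically on a mixed-norm space of functions on a flag manifold, an idea which comes from Herz \cite{Herz} and Cowling \cite{Cowling78,Cowling97}. We then argue by induction on $n$. The exponent $2n/s$ is critical for $Sp(n,\R)$ but not for $Sp(n-1,\R)$, and this gap is what avoids a logarithmic loss. The passage from \eqref{multi} to arbitrary $L^2$ vectors uses the spectral radius argument of Cowling, Haagerup and Howe \cite{CHH} in place of the $TT^*$ method.

Section \ref{sec2} collects the background material, Section \ref{sec3} contains the proofs, and Section \ref{sec4} discusses some complements.

\section{Preliminaries}\label{sec2}

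Facts stated without a reference in this section can be found in \cite{DeGosson,Folland,Grochenig}.

\subsection{Notation}
Inner products are linear in the first slot. Constants implicit in $\lesssim$ and $\asymp$ may depend on $n$, on the exponents and on the normalization of Haar measures. The measure of a set $E$, in the space where it lives, is $|E|$, and $q'$ is the exponent conjugate to $q$. We use the quasi-norm $\|F\|_{L^{q,\infty}}=\sup_{\epsilon>0}\epsilon\,|\{|F|>\epsilon\}|^{1/q}$. Surface measure on the unit sphere $\sph\subset\rnn$ is written $d\omega$.

\subsection{The symplectic group}
The group $Sp(n,\R)$ consists of the linear maps of $\rnn$ preserving the form
\[
[z,w]=z\cdot Jw,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
It is unimodular, and its compact subgroup $K=Sp(n,\R)\cap O(2n)$ is transitive on $\sph$. Every $S$ factors as $U_1D_tU_2$, with $U_1,U_2\in K$ and
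\[
D_t={\rm diag}(e^{t_1/2},\ldots,e^{t_n/2},e^{-t_1/2},\ldots,e^{-t_n/2}),\quad t_1\geq\cdots\geq t_n\geq0.
\]
Thus $\lambda_j(S)=e^{t_j/2}$, and $\Lambda(S)$ is the operator norm of $S$ on the exterior power $\bigwedge^n\rnn$.

\subsection*{Integration on the symplectic group}
The image of the Haar measure under $S\mapsto t$ is a multiple of
\[
\prod_{i<j}\sinh\frac{t_i-t_j}{2}\prod_{i\leq j}\sinh\frac{t_i+t_j}{2}\,dt;
\]
see \cite[Section 2]{CNT}. Consider the box where $1\leq t_j-2(n-j)\leq2$ for $j\geq2$ and $0\leq 2\log R-n^2-t_1\leq1$. For large $R$ the density is comparable to $e^{nt_1}\asymp R^{2n}$ on this box, and $\Lambda(D_t)\leq R$ there. Hence
\begin{equation}\label{volume}
|\{S:\Lambda(S)\leq R\}|\gtrsim R^{2n}\quad\text{for large }R.
\end{equation}

We need a second description of the Haar measure. Let $e$ and $f$ be the first and the $(n+1)$-th vectors of the standard basis, so that $[e,f]=1$, and let $W$ be the span of the others. Put
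\[
P=\{S:Se\in\R_+e\},\qquad L=\{S:Se=e,\ Sf=f\}.
\]
Then $L$ is the symplectic group of $W$, a copy of $Sp(n-1,\R)$. If $n=1$ it is a single point, to which we give mass one. For $w\in W$, $t\in\R$ and $a>0$ define $\nu_{w,t},\delta_a\in P$ by
\begin{align*}
\nu_{w,t}&:\ e\mapsto e,\quad f\mapsto f+w+te,\quad v\mapsto v+[w,v]e\quad(v\in W),\\
\delta_a&:\ e\mapsto a^{-1}e,\quad f\mapsto af,\quad v\mapsto v\quad(v\in W).
\end{align*}
A point $y$ of the half-space $\Omega=\{y\in\rnn:[e,y]>0\}$ has a unique expression $y=a(f+w+te)$, and $p_y:=\nu_{w,t}\delta_a$ maps $f$ to $y$. The group $P$ preserves $\Omega$, and the stabilizer of $f$ in $P$ is $L$. So $(y,l)\mapsto p_yl$ is a homeomorphism of $\Omega\times L$ onto $P$. Since $p\,p_y\in p_{py}L$ and $\det p=1$ for $p\in P$,
\begin{equation}\label{haarP}
dp=dy\,dl
\end{equation}
is a left Haar measure on $P$. It is also invariant under right translation by $\nu_{w,t}$: the modular function is continuous and constant on conjugacy classes, and $\delta_a\nu_{w,t}\delta_a^{-1}=\nu_{w/a,t/a^2}\to I$ as $a\to\infty$.

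Finally $Sp(n,\R)=PK$, so by \cite[Theorem 8.32]{Knapp} there is $c>0$ such that
\begin{equation}\label{haarPK}
\int_{Sp(n,\R)}F(S)\,dS=c\int_K\int_PF(pU)\,dp\,dU.
\end{equation}

\subsection{The metaplectic group}
The projection $G\to Sp(n,\R)$ has kernel $\{\pm I\}$, and we normalize the Haar measures so that it is measure preserving. We have
\begin{equation}\label{cov}
\hS\,\hT(z)\hS^{-1}=\hT(Sz),
\end{equation}
and $\hT(z)\hT(w)$ equals $\hT(z+w)$ up to a factor of modulus one. The function $g$ is an eigenfunction of $\widehat U$ for each $U\in K$. The Gaussians are the nonzero multiples of the functions $\hT(z)\hS g$.

The tensor power $\hS^{\otimes N}$ acts on $L^2(\rn)^{\otimes N}=L^2(\R^{n\times N})$ and commutes with the action of $O(N)$ by right multiplication on $n\times N$ matrices. The following two classical results are used only for Theorem \ref{thm4}. Assume $N>2n$.

By Kashiwara and Vergne \cite{KV}, the representation $\hS\mapsto\hS^{\otimes N}$ is an orthogonal direct sum of copies of irreducible representations $\sigma_\tau$, indexed by integers $\tau_1\geq\cdots\geq\tau_n\geq0$. Here $\sigma_\tau$ is the member of the holomorphic discrete series whose lowest $K$-type has highest weight $(\tau_1+\frac N2,\ldots,\tau_n+\frac N2)$. The representation $\sigma_0$ occurs exactly once, on the space of $O(N)$-invariant functions.

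By Harish-Chandra \cite{HC}, $\int_G|\langle\sigma_\tau(\hS)\Psi,\Phi\rangle|^2\,d\hS=d_\tau^{-1}\|\Psi\|^2\|\Phi\|^2$, with formal degree
\begin{equation}\label{degree}
d_\tau=\kappa_n^{-1}\prod_{i<j}\frac{\tau_i-\tau_j+j-i}{j-i}\prod_{i\leq j}(\tau_i+\tau_j+N-i-j),
\end{equation}
where $\kappa_n>0$ is independent of $\tau$ and $N$.

\begin{proposition}\label{protensor}
If $N>2n$ and $\Psi,\Phi\in L^2(\R^{n\times N})$ are unit vectors, then
\[
\int_G|\langle\hS^{\otimes N}\Psi,\Phi\rangle|^2\,d\hS\leq d_0^{-1},
\]
with equality if and only if $\Psi$ and $\Phi$ are $O(N)$-invariant.
\end{proposition}
\begin{proof}
By \eqref{degree}, $d_\tau>d_0$ for $\tau\neq0$. Let $\Psi_\alpha,\Phi_\alpha$ be the components of $\Psi,\Phi$ in the irreducible summands. By the triangle inequality, the $L^2(G)$ norm of the coefficient is at most
\[
\sum_\alpha d_{\tau(\alpha)}^{-1/2}\|\Psi_\alpha\|\|\Phi_\alpha\|\leq d_0^{-1/2}\sum_\alpha\|\Psi_\alpha\|\|\Phi_\alpha\|\leq d_0^{-1/2}.
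\]
Equality forces $\|\Psi_\alpha\|\|\Phi_\alpha\|=1$ for the summand with $\tau(\alpha)=0$. The converse is the definition of $d_0$.
\end{proof}

\subsection{Modulation spaces}
Recall the orthogonality relations
\begin{equation}\label{moyal}
\langle V_{\varphi_1}\psi_1,V_{\varphi_2}\psi_2\rangle_{L^2(\rnn)}=(2\pi)^n\langle\psi_1,\psi_2\rangle\overline{\langle\varphi_1,\varphi_2\rangle}.
\end{equation}
For unit vectors $\varphi,\psi$ and $2\leq r\leq\infty$, they give
\begin{equation}\label{holder}
\|V_\varphi\psi\|_{L^r}\leq(2\pi)^{n/r}\|V_\varphi\psi\|_{L^\infty}^{1-2/r}\leq(2\pi)^{n/r}.
\end{equation}
If $S=U_1D_tU_2$, then $|V_g(\hS g)(U_1z)|=|V_g(\widehat D_tg)(z)|$. Since $\widehat D_t$ is a dilation, a Gaussian integral shows that this equals
\[
\prod_{j=1}^n\Big(\frac{2}{\lambda_j+\lambda_j^{-1}}\Big)^{1/2}\exp\Big(-\frac{x_j^2+\lambda_j^2\xi_j^2}{2(1+\lambda_j^2)}\Big).
\]
Therefore, for $1\leq r\leq\infty$,
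\begin{equation}\label{gauss}
\|\hS g\|_{M^r}\asymp\Lambda(S)^{\frac1r-\frac12}.
\end{equation}
No pair of functions decays faster than this.

\begin{proposition}\label{prolower}
For $\varphi,\psi\in L^2(\rn)$, $1\leq r\leq\infty$ and $\hS\in G$,
\[
\|V_\varphi(\hS\psi)\|_{L^r}\gtrsim\Lambda(S)^{\frac1r-\frac12}\|\varphi\|_{M^\infty}\|\psi\|_{M^\infty}.
\]
\end{proposition}
\begin{proof}
Since $V_gg(z)=e^{-|z|^2/4}$, formula \eqref{moyal} implies that
\[
V_g\psi(w)\,g=(2\pi)^{-n}\int_{\rnn}e^{-|z|^2/4}\,\hT(z)\hT(-w)\psi\,dz
\]
for every $w\in\rnn$, and likewise for $\varphi$. By \eqref{cov}, the norm $\|V_\varphi(\hS\psi)\|_{L^r}$ does not change when an operator $\hT(z)$ is applied to $\psi$ or to $\varphi$. Minkowski's inequality now gives
\[
|V_g\psi(w)|\,|V_g\varphi(w')|\,\|V_g(\hS g)\|_{L^r}\leq4^n\|V_\varphi(\hS\psi)\|_{L^r}.
\]
Take the supremum over $w,w'$ and use \eqref{gauss}.
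\end{proof}

\subsection{The cosine transform}
The next estimate is obtained by the interpolation argument which is standard for Radon transforms; compare \cite{OS}.

\begin{proposition}\label{procos}
Let $0<s<1$ and $q=2n/s$. Then
\[
\Big\|\int_{\sph}|\omega\cdot z|^{-s}v(\omega)\,d\omega\Big\|_{L^q_z(\sph)}\lesssim\|v\|_{L^{q'}(\sph)}.
\]
\end{proposition}
\begin{proof}
For ${\rm Re}\,\alpha<1$ let
\[
C_\alpha v(z)=\frac1{\Gamma(\frac{1-\alpha}2)}\int_{\sph}|\omega\cdot z|^{-\alpha}v(\omega)\,d\omega.
\]
By the Funk--Hecke formula (see \cite[Section 2]{OPR}), $C_\alpha$ annihilates the spherical harmonics of odd degree and multiplies those of degree $2j$ by
\[
\frac{(-1)^j\,2\pi^{n-1/2}}{\Gamma(n-\frac\alpha2)}\prod_{i=0}^{j-1}\frac{\alpha+2i}{2n-\alpha+2i}.
\]
In the strip $0\leq{\rm Re}\,\alpha\leq n$ each factor of the product has modulus at most one. So these multipliers extend $C_\alpha$ to an analytic family of operators on $L^2(\sph)$ in the strip, with norms $O(e^{c|{\rm Im}\,\alpha|})$. For ${\rm Re}\,\alpha=0$ the kernel is bounded, and $C_\alpha:L^1\to L^\infty$ with a bound of the same form. Stein's interpolation theorem at $\alpha=s$ gives the claim.
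\end{proof}

\section{Proof of the main results}\label{sec3}

We first prove \eqref{multi}. Fix $0<s<1$.

For a symplectic vector space $Y$ of dimension $2n$, let $\mathcal L(Y)\subset\bigwedge^nY$ be the cone of nonzero products $z_1\wedge\cdots\wedge z_n$ with $[z_i,z_j]=0$ for all $i,j$. For $n=0$ this means $\mathcal L(Y)=\R\setminus\{0\}$. Let $X(Y)$ be the space of continuous functions $u:\mathcal L(Y)\to\R$ such that
\[
u(t\zeta)=|t|^{-s}u(\zeta),\qquad t\in\R\setminus\{0\}.
\]
It is a Banach space under the \emph{uniform norm}, that is, the maximum of $|u|$ on the compact set of unit vectors in $\mathcal L(Y)$, for any Euclidean structure.

We define a second norm $\|\cdot\|$ on $X(Y)$ by recursion on $n$. If $n=0$, let $\|u\|=|u(1)|$. If $n\geq1$ and $z\in Y\setminus\{0\}$, consider the symplectic reduction
\[
Y_z=\{y\in Y:[y,z]=0\}/\R z,
\]
of dimension $2n-2$. For $\eta\in\mathcal L(Y_z)$ the product $z\wedge\eta$ is a well-defined element of $\mathcal L(Y)$, so that $u_z(\eta)=u(z\wedge\eta)$ defines $u_z\in X(Y_z)$. With $q=2n/s$ we set
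\[
\rho_u(z)=\|u_z\|,\qquad\|u\|=|\{z\in Y\setminus\{0\}:\rho_u(z)>1\}|^{1/q},
\]
where $Y$ carries its symplectic volume. Note that $\rho_u(tz)=|t|^{-s}\rho_u(z)$ for $t\neq0$. Hence, for $Y=\rnn$ and $t>0$,
\begin{equation}\label{norm}
\|u\|^q=\frac1{2n}\int_{\sph}\rho_u(\omega)^q\,d\omega,\qquad|\{\rho_u>t\}|=t^{-q}\|u\|^q.
\end{equation}
In this case we identify $Y_f$ with $W$.

\begin{proposition}\label{pronorm}
The functional $\|\cdot\|$ is a well-defined norm on $X(Y)$. It is dominated by a multiple of the uniform norm, and $0\leq u\leq v$ implies $\|u\|\leq\|v\|$. If $S:Y\to Y'$ is a symplectic isomorphism and $u\in X(Y')$, then $\|u\circ S\|=\|u\|$ and, when $n\geq1$, $\rho_{u\circ S}=\rho_u\circ S$.
\end{proposition}
\begin{proof}
For $n=0$ this is clear. Assume the statement in dimension $2n-2$. The map $S$ induces a symplectic isomorphism $S_z:Y_z\to Y'_{Sz}$, and $(u\circ S)_z=u_{Sz}\circ S_z$. This proves $\rho_{u\circ S}=\rho_u\circ S$. In particular, for $Y=\rnn$ the number $\rho_u(Uf)=\|(u\circ U)_f\|$ depends continuously on $U\in K$. So $\rho_u$ is continuous and $\|u\|$ is well defined. Since $S$ preserves volume, $\|u\circ S\|=\|u\|$. The other properties follow from the inductive hypothesis and the first formula in \eqref{norm}.
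\end{proof}

For compact $E\subset Sp(n,\R)$ and $u\in X(\rnn)$ define
\[
A_Eu=\int_Eu\circ S\,dS.
\]
The integrand is continuous for the uniform norm. Thus $A_Eu\in X(\rnn)$, and Minkowski's inequality gives the trivial bound $\|A_Eu\|\leq|E|\,\|u\|$. The key estimate improves on it for large sets.

\begin{proposition}\label{prokey}
Let $n\geq1$, $0<s<1$ and $q=2n/s$. There is $C=C(n,s)$ such that
\[
\|A_Eu\|\leq C|E|^{1/q'}\|u\|
\]
for every compact $E\subset Sp(n,\R)$ and every $u\in X(\rnn)$.
\end{proposition}
\begin{proof}
We use induction on $n$; for $n=1$ the argument needs no hypothesis. For compact $F\subset P$ put $B_Fu=\int_Fu\circ p\,dp$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\rho_{B_Fu}(f)\lesssim|F|^{1/q'}\|u\|.
\end{equation}
For $y\in\Omega$ consider the compact set $F_y=\{l\in L:p_yl\in F\}$, and let $\mu(y)=|F_y|$. By \eqref{haarP}, $\int_\Omega\mu\,dy=|F|$. Let $u^y=(u\circ p_y)_f\in X(W)$, so that $\|u^y\|=\rho_u(y)$ by Proposition \ref{pronorm}. Since $L$ fixes $f$, we have $(u\circ p_yl)_f=u^y\circ l$, and therefore
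\[
(B_Fu)_f=\int_\Omega A_{F_y}u^y\,dy,
\]
where $A_{F_y}$ is the operator on $X(W)$ associated with the group $L$.

Now
\begin{equation}\label{induct}
\|A_{F_y}u^y\|\lesssim\beta(y)\rho_u(y),\qquad\beta:=\min\{\mu,\mu^\theta\},
\end{equation}
for an exponent $\theta=\theta(n,s)$ with $0<\theta<1/q'$. Indeed, if $n\geq2$, the trivial bound and the inductive hypothesis give \eqref{induct} with
\[
\theta=1-\frac s{2n-2}<1-\frac s{2n}=\frac1{q'}.
\]
If $n=1$, then $\mu$ takes only the values $0$ and $1$, and the trivial bound gives \eqref{induct} for any $\theta>0$.

By Chebyshev's inequality,
\[
|\{\beta>t\}|=|\{\mu>\max(t,t^{1/\theta})\}|\leq|F|\min(t^{-1},t^{-1/\theta}).
\]
The second formula in \eqref{norm} shows that $\int_\Sigma\rho_u\,dy\leq q'|\Sigma|^{1/q'}\|u\|$ for every measurable $\Sigma\subset\rnn$. Hence
\begin{align*}
\rho_{B_Fu}(f)&\lesssim\int_\Omega\beta\,\rho_u\,dy=\int_0^\infty\int_{\{\beta>t\}}\rho_u\,dy\,dt\\
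&\lesssim|F|^{1/q'}\|u\|\int_0^\infty\min\big(t^{-1/q'},t^{-1/(\theta q')}\big)\,dt.
\end{align*}
The last integral converges because $1/q'<1<1/(\theta q')$. This proves \eqref{step1}.

\emph{Step 2.} If $[e,z]=1$, then $z=\nu f$ for some $\nu=\nu_{w,t}$. Right translation by $\nu$ preserves $dp$, so $(B_Fu)\circ\nu=B_{F\nu}u$ and $|F\nu|=|F|$. Thus $\rho_{B_Fu}(z)=\rho_{B_{F\nu}u}(f)$ also satisfies the bound \eqref{step1}. By homogeneity,
\begin{equation}\label{step2}
\rho_{B_Fu}(z)\lesssim|[e,z]|^{-s}\,|F|^{1/q'}\|u\|\quad\text{whenever }[e,z]\neq0.
\end{equation}

\emph{Step 3.} For $U\in K$ let $E_U=\{p\in P:pU\in E\}$. By \eqref{haarPK},
\[
A_Eu=c\int_K(B_{E_U}u)\circ U\,dU,\qquad|E|=c\int_K|E_U|\,dU.
\]
If $U_1^{-1}e=U_2^{-1}e$, then $E_{U_1}$ is a right translate of $E_{U_2}$ by an element of the compact group $P\cap K$, so the two sets have the same measure. We may therefore write $|E_U|=v(U^{-1}e)$ for a function $v\geq0$ on $\sph$, and $\int v\,d\omega\asymp|E|$. Since $[e,Uz]=(U^{-1}e)\cdot Jz$, Minkowski's inequality and \eqref{step2} give, for $z\in\sph$,
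\[
\rho_{A_Eu}(z)\leq c\int_K\rho_{B_{E_U}u}(Uz)\,dU\lesssim\|u\|\int_{\sph}|\omega\cdot Jz|^{-s}\,v(\omega)^{1/q'}\,d\omega.
\]
We take the $L^q(\sph)$ norm in $z$. As $J$ is orthogonal, \eqref{norm} and Proposition \ref{procos} yield
\[
\|A_Eu\|\lesssim\|u\|\,\|v^{1/q'}\|_{L^{q'}}\asymp|E|^{1/q'}\|u\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{multi}]
Let $\mathcal I$ be the left-hand side of \eqref{multi}, and let $u_0(\zeta)=|\zeta|^{-s}$, with the Euclidean norm of $\bigwedge^n\rnn$. Since $|S\zeta|\leq\Lambda(S)|\zeta|$,
\[
A_{E_m}\cdots A_{E_1}u_0(\zeta)=\int_{E_1}\!\!\cdots\!\int_{E_m}|S_1\cdots S_m\zeta|^{-s}\,dS_m\cdots dS_1\geq\mathcal I\,u_0(\zeta).
\]
By monotonicity of the norm and Proposition \ref{prokey},
\[
\mathcal I\,\|u_0\|\leq C^m\|u_0\|\prod_{j=1}^m|E_j|^{1/q'},
\]
and $\|u_0\|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\|\varphi\|_{L^2}=\|\psi\|_{L^2}=1$. We begin with $r=\infty$. For $\epsilon>0$ the set
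\[
\mathcal O_\epsilon=\{\hS\in G:\|V_\varphi(\hS\psi)\|_{L^\infty}>\epsilon\}
\]
is open and invariant under $\hS\mapsto-\hS$. By inner regularity it suffices to prove $|E|\lesssim\epsilon^{-4n}$ for each compact $E\subset Sp(n,\R)$ whose preimage $\widehat E\subset G$ lies in $\mathcal O_\epsilon$.

By strong continuity and compactness there are Borel functions $z:\widehat E\to\rnn$ and $c:\widehat E\to\mathbb C$, with finitely many values, such that $|c|=1$ and
\[
{\rm Re}\,\big(c(\hS)\langle\hT(z(\hS))\hS\psi,\varphi\rangle\big)>\epsilon,\qquad\hS\in\widehat E.
\]
Consequently the bounded operator
\[
H=\int_{\widehat E}c(\hS)\,\hT(z(\hS))\hS\,d\hS
\]
on $L^2(\rn)$ has norm at least $\epsilon|E|$.

To bound this norm from above, let $h$ be a unit vector in the linear span of the functions $\hT(w)g$, which is dense in $L^2(\rn)$. By \eqref{cov} and \eqref{gauss} with $r=\infty$, there is a constant $C_h$ such that
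\[
|\langle\hT(z)\hS h,h\rangle|\leq C_h\,\Lambda(S)^{-1/2}\quad\text{for all }z\in\rnn,\ \hS\in G.
\]
Again by \eqref{cov}, $(H^*H)^m$ is an integral over $\widehat E^{2m}$ of operators of the form
\[
c\,\hT(z)\,\hS_1^{-1}\hS_2\cdots\hS_{2m-1}^{-1}\hS_{2m},\qquad|c|=1,
\]
where $c$ and $z$ depend on $\hS_1,\ldots,\hS_{2m}$. We use Jensen's inequality for the spectral measure of $H^*H$, and then \eqref{multi} with $s=1/2$ for the sets $E^{-1},E,\ldots,E^{-1},E$. Since $|E^{-1}|=|E|$, we obtain
\begin{align*}
\|Hh\|_{L^2}^{2m}&\leq\langle(H^*H)^mh,h\rangle\\
&\leq C_h\int_{E^{2m}}\Lambda(S_1^{-1}S_2\cdots S_{2m-1}^{-1}S_{2m})^{-1/2}\,dS_1\cdots dS_{2m}\\
&\leq C_h\big(C|E|^{1-\frac1{4n}}\big)^{2m}.
\end{align*}
Taking $2m$-th roots and letting $m\to\infty$ removes $C_h$. By density,
\[
\epsilon|E|\leq\|H\|_{L^2\to L^2}\leq C|E|^{1-\frac1{4n}},
\]
so that $|E|\leq(C/\epsilon)^{4n}$. This is \eqref{endpoint} for $r=\infty$. The case $2<r<\infty$ follows from \eqref{holder}, because $q(1-2/r)=4n$.

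For the last assertion, Proposition \ref{prolower} and \eqref{volume} give a constant $c_{\varphi,\psi}>0$ such that
\begin{equation}\label{lowerdist}
|\{\hS:\|V_\varphi(\hS\psi)\|_{L^r}>\epsilon\}|\geq c_{\varphi,\psi}\,\epsilon^{-2n/(\frac12-\frac1r)}
\end{equation}
for all small $\epsilon$. The exponent is $-q$. This excludes membership in $L^{q,p}$ for $p<\infty$, since $\int_0^1d\epsilon/\epsilon=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We have $|\langle\hS\psi,\varphi\rangle|\leq\|V_\varphi(\hS\psi)\|_{L^\infty}$, because $V_\varphi(\hS\psi)$ is continuous. Apply Theorem \ref{thm1} with $r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Taking $\varphi=g$ shows that (i) implies (ii) and that (ii) implies (iii).

Assume (iii). If $r<2$, then $\|V_\varphi(\hS\psi)\|_{L^r}\to\infty$ as $\hS\to\infty$, by Proposition \ref{prolower}, which is impossible. If $r=2$, this norm is a nonzero constant, so $q=\infty$. If $r>2$, then \eqref{lowerdist} forces $q>2n/(\frac12-\frac1r)$. Hence (iv) holds.

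Assume (iv), and let $\varphi,\psi$ be unit vectors. By \eqref{holder} the function $\hS\mapsto\|V_\varphi(\hS\psi)\|_{L^r}$ is uniformly bounded, which settles $q=\infty$. If $q<\infty$, then $r>2$, and by Theorem \ref{thm1} this function is also uniformly bounded in $L^{q_0,\infty}(G)$, where $q_0=2n/(\frac12-\frac1r)<q$. Integrating its distribution function gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Write $r=2k$ and $q=mr$. Then $N=m(k-1)$ and $k\geq2$. Let $\varphi,\psi$ be unit vectors.

An element of $O(k)$ taking $(1,\ldots,1)$ to $(\sqrt k,0,\ldots,0)$ induces a unitary operator $\mathcal R$ on
\[
L^2(\R^{n\times k})=L^2(\rn)\otimes L^2(\R^{n\times(k-1)}).
\]
It commutes with $\hS^{\otimes k}$ and satisfies $\mathcal R\,\hT(z)^{\otimes k}\mathcal R^{-1}=\hT(\sqrt k\,z)\otimes I$. Consider the Schmidt decompositions
\[
\mathcal R\psi^{\otimes k}=\sum_ia_i\,\psi_i\otimes\Psi_i,\qquad\mathcal R\varphi^{\otimes k}=\sum_jb_j\,\varphi_j\otimes\Phi_j,
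\]
where the four families are orthonormal, $a_i,b_j>0$ and $\sum a_i^2=\sum b_j^2=1$. Then
\[
V_\varphi(\hS\psi)(z)^k=\sum_{i,j}a_ib_j\,\langle\hS^{\otimes(k-1)}\Psi_i,\Phi_j\rangle\,V_{\varphi_j}(\hS\psi_i)(\sqrt k\,z).
\]
By \eqref{moyal} the terms of this sum are orthogonal in $L^2(\rnn)$, and
\[
\|V_\varphi(\hS\psi)\|_{L^r}^r=\Big(\frac{2\pi}k\Big)^n\sum_{i,j}a_i^2b_j^2\,|\langle\hS^{\otimes(k-1)}\Psi_i,\Phi_j\rangle|^2.
\]
For $\mathbf i=(i_1,\ldots,i_m)$ let $a_{\mathbf i}=a_{i_1}\cdots a_{i_m}$ and $\Psi_{\mathbf i}=\Psi_{i_1}\otimes\cdots\otimes\Psi_{i_m}$, and define $b_{\mathbf j},\Phi_{\mathbf j}$ in the same way. Raising to the power $m$ we find
\[
\|V_\varphi(\hS\psi)\|_{L^r}^q=\Big(\frac{4\pi}r\Big)^{nq/r}\sum_{\mathbf i,\mathbf j}a_{\mathbf i}^2b_{\mathbf j}^2\,|\langle\hS^{\otimes N}\Psi_{\mathbf i},\Phi_{\mathbf j}\rangle|^2.
\]
The weights add up to one. So Proposition \ref{protensor} and \eqref{degree} give \eqref{best}, with equality exactly when all the $\Psi_{\mathbf i}$ and $\Phi_{\mathbf j}$ are $O(N)$-invariant.

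This happens for $\varphi=\psi=g$, because $\mathcal Rg^{\otimes k}=g^{\otimes k}$. By \eqref{cov} and unimodularity, both sides of \eqref{best} are unchanged when an operator $\hT(z)\hS_0$ is applied to $\varphi$ or to $\psi$. Hence equality holds for every pair of Gaussians.

Conversely, suppose that equality holds. Divide the coordinates of $\R^{km}$ into $m$ consecutive blocks of length $k$, and let $\Gamma\simeq O(N)$ be the subgroup of $O(km)$ fixing the indicator vector of each block. The invariance of the $\Psi_{\mathbf i}$ implies that $\psi^{\otimes km}$ is $\Gamma$-invariant. Consider the nonzero entire function
\[
F(w)=\int_{\rn}\psi(y)\,e^{-|y|^2/2+w\cdot y}\,dy,\qquad w\in\mathbb C^n.
\]
The product $F(w_1)\cdots F(w_{km})$ is then $\Gamma$-invariant too. Choose $w_0$ with $F(w_0)\neq0$. Since $\Gamma$ fixes $(1,\ldots,1)$, the expression $\prod_jF(w_0+c_jw)$ depends only on $w$ and the $\Gamma$-orbit of $c\in\R^{km}$. For small $w$ write
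\[
F(w_0+w)=F(w_0)\exp\sum_{d\geq1}Q_d(w),
\]
with $Q_d$ a homogeneous polynomial of degree $d$. It follows that $Q_d(w)\sum_jc_j^d$ is constant as $c$ runs over an orbit.

The orbit of $(1,0,\ldots,0)$ is a sphere of dimension $N-1\geq2$ and radius $\sqrt{1-1/k}$. Being infinite, it contains a unit vector $c$ with $\max_j|c_j|<1$, and for this vector $|\sum_jc_j^d|<1$ when $d\geq3$. Thus $Q_d=0$ for $d\geq3$, and $F$ is the exponential of a polynomial of degree at most two.

Now $\xi\mapsto F(-i\xi)$ is the Fourier transform of $\psi\,e^{-|y|^2/2}$. It is square integrable, hence a Gaussian. By Fourier inversion $\psi$ is the exponential of a polynomial of degree at most two, and since $\psi\in L^2$ it is a Gaussian. The same argument applies to $\varphi$.
\end{proof}

\section{Concluding remarks}\label{sec4}

\subsection{Data in modulation spaces}
Theorem \ref{thm3} determines all the estimates of the form $\|\hS\psi\|_{L^q(G;M^r)}\lesssim\|\psi\|_{M^p}$. For $1\leq p\leq2$ we have $M^p\subset L^2$, and the equivalence of (ii), (iii) and (iv) shows that the range is again (iv). For $p>2$ there is no such estimate. Indeed, for $\psi=\hS_0g$ the left-hand side does not depend on $\hS_0$, while $\|\hS_0g\|_{M^p}\to0$ as $\hS_0\to\infty$, by \eqref{gauss}.

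\subsection{Comparison with rank one}
In real rank one, Cowling \cite{Cowling97} proved that $L^{p,1}*L^p\subset L^p$ for $1<p<2$. Let us explain why this inclusion cannot replace Proposition \ref{prokey} when $n\geq2$. Put
\[
\Delta(S)=\prod_{j=1}^n\lambda_j(S)^{2(n+1-j)},\qquad E_R=\{\Delta\leq R\}.
\]
The integration formula of Section \ref{sec2} gives $|E_R|\asymp R(\log R)^{n-1}$ for large $R$. By Herz's theorem \cite{Herz}, the norm on $L^p$ of convolution with the indicator function of $E_R$ is
\[
\int_{E_R}\int_K\prod_{j=1}^n|SU(e_1\wedge\cdots\wedge e_j)|^{-2/p'}\,dU\,dS,
\]
where $e_j$ are the standard basis vectors and $dU$ has mass one. The integrand is at least $\Delta(S)^{-1/p'}$. So the norm is at least
\[
R^{-1/p'}|E_R|\asymp|E_R|^{1/p}(\log R)^{(n-1)/p'},
\]
and the inclusion fails.

\subsection{Other representations and other exponents}
The proof of Theorem \ref{thm1} applies, with the operators $\hT(z)$ omitted, to any unitary representation $\sigma$ of $G$. It shows that if $0<s<1$ and $|\langle\sigma(\hS)h,h\rangle|\leq C_h\Lambda(S)^{-s}$ for a dense set of vectors $h$, then all the matrix coefficients of $\sigma$ belong to $L^{2n/s,\infty}(G)$, uniformly for unit vectors.

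We do not know the best constant in Theorem \ref{thm3} for the pairs with $q<\infty$ not covered by Theorem \ref{thm4}. For the Schr\"odinger group, Gon\c calves, Negro and Oliveira e Silva \cite{GNO} have shown that Gaussians fail to maximize some mixed-norm Strichartz inequalities, so the answer may depend on the exponents here as well.

\end{document}
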